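\documentclass[12pt]{article}

\usepackage{times, amsmath, amsfonts, amssymb, amsthm}

\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the exact growth rate for a singular linear stochastic delay equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Scheutzow proved that the solutions of $\dd X(t)=X(t-1)\,\dd W(t)$ have one and the same deterministic exponential
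growth rate, almost surely, for every nonzero continuous initial condition. We give a short, self-contained proof
which needs no invariant measure, no coupling and no change of measure. It rests on the fact that the solution at an
integer time is Gaussian once the noise outside one interval $[k,k+1]$ is frozen. As a consequence, the initial
condition affects the expected logarithmic growth only by a bounded amount, and the law of large numbers for
martingales does the rest.
\end{abstract}

\section{Introduction}

Consider the stochastic delay differential equation
\begin{equation}\label{sde}
\dd X(t)=X(t-1)\,\dd W(t),\qquad X_0=\eta\in\rC:=\rC([-1,0],\R).
\end{equation}
Here $W$ is a standard real Brownian motion with completed natural filtration $(\cF_t)$, and $X_t\in\rC$ is the
segment $s\mapsto X(t+s)$. The equation is solved by integrating over one unit interval after another. The solution
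is linear in $\eta$ and has the Markov property: given $\cF_n$, the process $X(n+\cdot)$ is distributed as the
solution started from $X_n$. We measure segments by the supremum norm $\|\cdot\|$ and by the $\rM_2$-norm
$$
\Norm{f}:=\Big(f^2(0)+\int_{-1}^0 f^2(s)\,\dd s\Big)^{1/2}.
$$
Our purpose is to give a simple proof of the following result of Scheutzow \cite[Theorem 1.1]{Sch13}.

\begin{theorem}\label{main}
There is a constant $\Lambda\in\R$ with the following property. If $\eta\in\rC\setminus\{0\}$ and $X$ solves
\eqref{sde}, then almost surely
$$
\lim_{t\to\infty}\frac1t\log\|X_t\|=\lim_{t\to\infty}\frac1t\log\Norm{X_t}=\Lambda .
$$
\end{theorem}

Equation \eqref{sde} is called {\em singular} because no version of its solution is continuous in $\eta$ \cite{M86},
so the usual theory of products of bounded random operators is not available. Mohammed and Scheutzow \cite{MS97}
found deterministic bounds for the upper and lower growth rates. The proof of Theorem \ref{main} in \cite{Sch13}
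studies the projected process $X_t/\Norm{X_t}$. It obtains an invariant measure from tightness, proves its uniqueness
by an asymptotic coupling in the sense of \cite{HMS11} with a control that is switched on and off, and uses a
quantitative Girsanov argument to pass from almost every initial condition to every one. Finiteness of $\Lambda$ is
taken from \cite{MS97}. Later, Ghani Varzaneh, Riedel and Scheutzow \cite{GRS19} constructed a Lyapunov spectrum for
\eqref{sde}, using rough paths and a multiplicative ergodic theorem on fields of Banach spaces, and identified
$\Lambda$ with its top element. Projection and asymptotic coupling are also the basis of a recent analogue of
Theorem \ref{main} for linear equations over the stochastic Navier--Stokes flow \cite{PR26}.

We work instead with the real-valued process
$$
L(t):=\log\Norm{X_t}.
$$
The main step (Proposition \ref{key}) is to find numbers $a_n$, not depending on $\eta$, such that
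\begin{equation}\label{uniform}
\big|\E L(n)-L(0)-a_n\big|\le 12\qquad\mbox{for all integers } n\ge2 \mbox{ and all } \eta\ne0 .
\end{equation}
Over a long block of time, the expected growth per unit time is then nearly the same wherever the block starts, and
the theorem follows from the law of large numbers for martingale differences.

The reason for \eqref{uniform} is the identity
$$
X(n+1)=X(1)Y(1)+\int_1^2X(s-1)Y(s)\,\dd W(s),
$$
where $Y$ solves the adjoint equation. On the right, the values of $X$ depend only on $\eta$ and the noise before
time $1$, and the values of $Y$ depend only on the noise after time $2$. Given both, $X(n+1)$ is Gaussian. A Gaussian
variable is rarely much smaller in modulus than its mean, here $X(1)Y(1)$, and this gives the lower bound in
\eqref{uniform}. The upper bound comes from It\^o's isometry and Jensen's inequality.

The ingredients have precedents. Gaussian small ball estimates over a single step appear in \cite[Lemma 2.1]{Sch13},
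and a related negative moment bound in \cite{MS97}. Adjoint equations are classical for deterministic delay equations
\cite{HV93}; see \cite{PY09} for a duality for stochastic delay equations and \cite{P79} for a pathwise pairing of
forward and backward equations in filtering. The martingale law of large numbers is a standard way to reach every
starting point of a Markov chain or a random matrix product \cite{B60,FK83}. For an equation with the delay in the
drift, van den Bosch and Stavroulakis \cite{BS26} use positivity to show that the fundamental solution is
supermultiplicative, and so obtain its growth rate. Solutions of \eqref{sde} change sign, and in our argument
conditional Gaussianity takes the place of positivity. None of the results just cited is used below. Besides basic
properties of the It\^o integral, we need only Doob's $\rL^2$-inequality, the convergence of $\rL^2$-bounded
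martingales and Kronecker's lemma.

\section{Growth over one unit of time}

From now on, $X$ solves \eqref{sde} with a deterministic initial condition $\eta\ne0$. Constants count as Gaussian
random variables.

\begin{lemma}\label{gauss}
If $Z$ is Gaussian, with any mean, and $r:=(\E Z^2)^{1/2}>0$, then
$$
\E\big(\log|Z|-\log r\big)^2\le9 .
$$
In particular, $\E\log|Z|\ge\log r-3$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$, so that the mean $a$ and the variance $\sigma^2$ satisfy $a^2+\sigma^2=1$. The case $\sigma=0$
is trivial. Otherwise $Z$ has the density $p(x)=\sigma^{-1}\varphi((x-a)/\sigma)$, where $\varphi$ is the standard
normal density. We claim that $p\le1$ on $[-\frac12,\frac12]$. If $\sigma\ge\frac12$, then $p\le2/\sqrt{2\pi}<1$.
If $\sigma<\frac12$, then $|a|>\frac34$, and for $|x|\le\frac12$
$$
p(x)\le\frac{\sup_u|u|\varphi(u)}{|x-a|}\le\frac4{\sqrt{2\pi\ee}}<1 .
$$
Since $|\log x|\le2x$ for $x\ge\frac12$, we get $\E\log^2|Z|\le\int_{-1}^1\log^2|x|\,\dd x+4\,\E Z^2=8$.
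\end{proof}

\begin{lemma}\label{step}
Almost surely, $X_t\neq0$ for all $t\ge0$. For $n\in\N_0$ and $D_n:=\sup_{n\le t\le n+1}|L(t)-L(n)|$,
$$
\E\big(\log|X(n+1)|-L(n)\big)^2\le9\qquad\mbox{and}\qquad\E D_n^2\le40 .
$$
In particular, $L(n)$ and $\log|X(n+1)|$ are square integrable.
\end{lemma}

\begin{proof}
By the Markov property, linearity and induction on $n$, it is enough to treat the interval $[0,1]$ with
$\Norm{\eta}=1$. For $t\in[0,1]$, It\^o's isometry gives
\begin{equation}\label{iso}
\E\big(X^2(1)\big|\cF_t\big)=X^2(t)+\int_{t-1}^0\eta^2(s)\,\dd s\le\Norm{X_t}^2 ,
\end{equation}
with equality at $t=0$. Thus the Gaussian variable $X(1)$ has second moment $1$, and Lemma \ref{gauss} yields the
first estimate.

Let $M$ be the continuous version of the martingale $\E(\log|X(1)|\,|\cF_t)$. Jensen's inequality and \eqref{iso}
show that $\ee^{M(t)}\le\Norm{X_t}$. By continuity, this holds almost surely for all $t\in[0,1]$ at once, so
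$X_t\ne0$ there. Moreover, $\Norm{X_t}^2\le1+2\|X_1\|^2\le\ee^{2\|X_1\|}$. Hence $M(t)\le L(t)\le\|X_1\|$ on $[0,1]$,
and Doob's inequality for the martingales $M$ and $X$ gives
\[
\E D_0^2\le4\,\E M^2(1)+4\,\E X^2(1)\le40 .\qedhere
\]
\end{proof}

\section{Uniformity in the initial condition}

For $k\in\N_0$, let $\cG_k$ be the completed $\sigma$-algebra generated by $W(t)-W(k)$, $t\ge k$, and put
$$
\cH_k:=\cF_k\vee\cG_{k+1}.
$$
This $\sigma$-algebra records the noise outside $[k,k+1]$ and is independent of the increments of $W$ inside that
interval. An $\cH_k$-measurable process $h$ with piecewise continuous paths can therefore be integrated against $W$
on $[k,k+1]$, as an It\^o integral in the filtration $(\cF_t\vee\cG_{k+1})_{k\le t\le k+1}$. Given $\cH_k$, this is
a Wiener integral with a deterministic integrand, so
\begin{equation}\label{wiener}
\int_k^{k+1}h(s)\,\dd W(s)\quad\mbox{has conditional law}\quad
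\mathcal N\Big(0,\int_k^{k+1}h^2(s)\,\dd s\Big).
\end{equation}
The integral agrees with the usual one when $h$ is $\cF_k$-measurable, and $\cH_k$-measurable factors can be moved
inside it. By \eqref{wiener}, almost sure uniform convergence of such integrands implies convergence of the integrals
in probability.

Fix an integer $n\ge2$. We define the adjoint process $Y$ on $[1,n+1]$ backwards in time. Let $Y:=1$ on $[n,n+1]$,
and for $k=n-1,\dots,1$ let
\begin{equation}\label{adjoint}
Y(s):=Y(k+1)+\int_{s+1}^{k+2}Y(u)\,\dd W(u),\qquad s\in[k,k+1].
\end{equation}
By backward induction, the restriction of $Y$ to $[k,k+1]$ is continuous, is $\cG_{k+1}$-measurable and satisfies
$\E Y^2(s)\le2^{n-k}$. In particular, each integral in \eqref{adjoint} is of the kind just described. The process
$Y$ depends on $n$ but not on $\eta$.

\begin{lemma}\label{dual}
For $k=1,\dots,n$, almost surely
$$
X(n+1)=X(k)Y(k)+\int_k^{k+1}X(s-1)Y(s)\,\dd W(s).
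$$
\end{lemma}

\begin{proof}
Call the right-hand side $I_k$; its integrand is $\cH_k$-measurable. Equation \eqref{sde} says that $I_n=X(n+1)$, so
we have to show that $I_k=I_{k+1}$ for $k<n$. For $N\in\N$, put $s_j:=k+j/N$, and write $\overline s$ and
$\underline s$ for $s$ rounded up and down to a multiple of $1/N$. Summation by parts, \eqref{sde} and
\eqref{adjoint} give
\begin{align*}
X(k+1)&Y(k+1)-X(k)Y(k)\\
&=\sum_{j=0}^{N-1}Y(s_{j+1})\big(X(s_{j+1})-X(s_j)\big)+\sum_{j=0}^{N-1}X(s_j)\big(Y(s_{j+1})-Y(s_j)\big)\\
&=\int_k^{k+1}X(s-1)Y(\overline s)\,\dd W(s)-\int_{k+1}^{k+2}X(\underline s-1)Y(s)\,\dd W(s),
\end{align*}
because $Y(s_{j+1})$ is $\cH_k$-measurable and $X(s_j)$ is $\cH_{k+1}$-measurable. As $N\to\infty$, both integrands
converge uniformly, and we obtain $I_k=I_{k+1}$.
\end{proof}

\begin{proposition}\label{key}
For each integer $n\ge2$ there is $a_n\in\R$ such that $|\E L(n)-L(0)-a_n|\le12$ for all
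$\eta\in\rC\setminus\{0\}$.
\end{proposition}

\begin{proof}
By linearity, let $\Norm{\eta}=1$. As $X$ is a martingale, \eqref{iso} implies
\begin{equation}\label{forward}
\E X^2(s)\le\E X^2(1)=1,\qquad s\in[0,1].
\end{equation}
The corresponding normalization for $Y$ is the $\cG_3$-measurable, square integrable variable
$$
R:=\Big(Y^2(2)+\int_2^3Y^2(u)\,\dd u\Big)^{1/2}.
$$
Indeed, let $s\in[1,2]$. By \eqref{adjoint}, given $\cG_3$, the variable $Y(s)$ is Gaussian with mean $Y(2)$ and
variance $\int_{s+1}^3Y^2(u)\,\dd u$. Therefore
\begin{equation}\label{backward}
\E\big(Y^2(s)\big|\cG_3\big)\le\E\big(Y^2(1)\big|\cG_3\big)=R^2,\qquad s\in[1,2].
\end{equation}
Lemma \ref{dual} with $k=1$ and \eqref{wiener} show that, given $\cH_1$, the variable $X(n+1)$ is Gaussian with
second moment
\begin{equation}\label{second}
\E\big(X^2(n+1)\big|\cH_1\big)=X^2(1)Y^2(1)+\int_1^2X^2(s-1)Y^2(s)\,\dd s .
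\end{equation}

For the upper bound, condition \eqref{second} on $\cG_3$. Since $\cF_1$ is independent of $\cG_2\supseteq\cG_3$,
\eqref{forward} and \eqref{backward} yield $\E(X^2(n+1)|\cG_3)\le2R^2$. By Jensen's inequality,
\begin{equation}\label{upper}
\E\big(\log|X(n+1)|\,\big|\cG_3\big)\le\log R+\tfrac12\log2 .
\end{equation}
The left-hand side is integrable by Lemma \ref{step}, and $\log R\le R$. Hence $R>0$ almost surely and
$$
a_n:=\E\log R
$$
is finite. This number does not depend on $\eta$.

For the lower bound, we use Lemma \ref{gauss} three times. Applied to $X(1)$, and to $Y(1)$ given $\cG_3$, it shows
that $\log|X(1)|$ and $\log|Y(1)|$ are integrable, with means at least $-3$ and $a_n-3$ respectively. Applied to
$X(n+1)$ given $\cH_1$, it gives
\begin{equation}\label{lower}
\E\big(\log|X(n+1)|\,\big|\cH_1\big)\ge\log|X(1)|+\log|Y(1)|-3,
\end{equation}
because \eqref{second} is at least $X^2(1)Y^2(1)>0$. Taking expectations in \eqref{upper} and \eqref{lower}, we find
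$$
a_n-9\le\E\log|X(n+1)|\le a_n+\tfrac12\log2 .
$$
Finally, $\E L(n)$ differs from $\E\log|X(n+1)|$ by at most $3$, by Lemma \ref{step}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf Step 1:} We show that for every $\eta\ne0$ and every integer $m\ge2$,
\begin{equation}\label{block}
\limsup_{t\to\infty}\Big|\frac{L(t)}t-\frac{a_m}m\Big|\le\frac{12}m\qquad\mbox{a.s.}
\end{equation}
For $k\in\N$, put
$$
\xi_k:=L(km)-L((k-1)m),\qquad b_k:=\E\big(\xi_k\big|\cF_{(k-1)m}\big).
$$
The Markov property and Proposition \ref{key} give $|b_k-a_m|\le12$, and Lemma \ref{step} gives $\E\xi_k^2\le40m^2$.
The martingale $\sum_{j\le k}(\xi_j-b_j)/j$ is thus bounded in $\rL^2$ and converges almost surely. By Kronecker's
lemma, $k^{-1}\sum_{j\le k}(\xi_j-b_j)\to0$, so
$$
\limsup_{k\to\infty}\Big|\frac{L(km)}k-a_m\Big|\le12\qquad\mbox{a.s.}
$$
Lemma \ref{step} also gives $\E\sum_{n\ge1}(D_n/n)^2<\infty$, so $D_n/n\to0$ almost surely. For $km\le t\le(k+1)m$ we
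therefore have $|L(t)-L(km)|\le D_{km}+\dots+D_{km+m-1}=o(k)$, and \eqref{block} follows.

\medskip
\noindent{\bf Step 2:} Applying \eqref{block} to one solution and two block lengths $l,m\ge2$, we see that
$$
\Big|\frac{a_l}l-\frac{a_m}m\Big|\le\frac{12}l+\frac{12}m .
$$
Hence $a_m/m$ converges to a real number $\Lambda$, which does not depend on $\eta$. Letting $m\to\infty$ in
\eqref{block}, we obtain $L(t)/t\to\Lambda$ almost surely, for each $\eta\ne0$. As in \cite{Sch13}, the same limit
for the supremum norm follows from
$$
2^{-1/2}\Norm{X_t}\le\|X_t\|\le\sup_{t-1\le s\le t}\Norm{X_s},\qquad t\ge1,
$$
where the second inequality holds because $|X(s)|\le\Norm{X_s}$. This proves the theorem. \qed

\begin{remark}
Once the limit is known, \eqref{block} says that $|a_m-m\Lambda|\le12$. With Proposition \ref{key}, this gives the
finite-time estimate
$$
\big|\E\log\Norm{X_m}-\log\Norm{\eta}-m\Lambda\big|\le24
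$$
for all integers $m\ge2$ and all $\eta\ne0$. On the other hand, our argument does not yield the unique invariant
measure of the projected process or the Furstenberg--Hasminskii formula for $\Lambda$, which \cite{Sch13} establishes
on the way to Theorem \ref{main}.
\end{remark}

\end{document}
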